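\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill$\blacksquare$\par\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{\textbf{The Identity of Indiscernibles and Global Choice}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leibniz's identity of indiscernibles has a first-order counterpart in set theory, the Leibniz--Mycielski axiom (LM), which says that any two sets are separated by an ordinal definable set. LM follows from $V=\HOD$, and Enayat conjectured that the implication does not reverse. We prove this in the presence of the Axiom of Choice, and in a form that allows parameters. Every countable model of ZFC extends, with the same ordinals, to a model of ZFC + LM in which some real is not ordinal definable and no global choice function is definable from any set. It follows that there are Leibnizian models of ZFC + $V\neq\HOD$, and that Ehrenfeucht's lemma for a model of ZFC does not imply $V=\HOD$. From an inaccessible cardinal, we also obtain a model of Kelley--Morse class theory with choice for sets whose universe injects into the sets of ordinals but cannot be well-ordered.
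\end{abstract}
\maketitle

\section{Introduction}
Leibniz held that no two things share all of their properties. For a model of set theory, the natural reading of this thesis is that distinct elements have distinct first-order types, and such models are called \textit{Leibnizian}. Being Leibnizian is not a first-order property, but Mycielski \cite{Mycielski} found a sentence that captures its first-order content: a completion of ZF has a Leibnizian model just in case it contains that sentence (see also \cite{EnayatModels}). The sentence is now known as the \textit{Leibniz--Mycielski axiom} (LM). It says that any two distinct sets are separated by an ordinal definable set.

There is an obvious way for LM to be true, which is that every set is itself ordinal definable. Enayat \cite{EnayatLM} showed that LM is equivalent to a definable global form of the Kinna--Wagner selection principle, and also to the existence of a definable injection of the universe into the class of sets of ordinals. Thus
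$$V=\HOD\ \Longrightarrow\ \text{LM}\ \Longrightarrow\ \text{the universe has a definable linear order}.$$
He conjectured that neither implication reverses \cite[Conjecture 4.3.2]{EnayatLM}, and the problem was posed again by Fuchs, Gitman and Hamkins \cite[Question 3.8]{FGH}. This paper is about the first implication. Solovay showed that LM is consistent with the failure of the Axiom of Choice (see \cite{EnayatLM}), so what remains is the case of ZFC. If every set can be well-ordered and any two sets can be told apart, must every set be ordinal definable, at least from one fixed parameter?

The familiar ways of destroying definable choice do not answer this, because they destroy LM too. LM fails after adding a Cohen real (\cite{EnayatLM}, \cite[Theorem 2.5]{FGH}), and Easton's model of ZFC without global choice \cite{Easton} has no definable choice function even on pairs. The closest positive result that we know of concerns Hamkins' question \cite{Hamkins} whether the universe can have a linear order but no well-order. Holy, Palmer and Schilhan \cite{HPS} have announced that this is consistent with G\"odel--Bernays class theory and choice for sets. Their statement concerns a class linear order, while LM requires an injection into the sets of ordinals, and requires it to be definable.

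Our argument against global choice resembles the method that Yao \cite{Yao} uses against definable abstraction maps in urelement set theory. He arranges the urelements in rows, lets each object depend on only a few rows, and refutes a proposed definition by a symmetry acting on rows that the parameter does not touch. In our model each row is a coset of Cohen generic sets. With urelements the method cannot be reconciled with LM, since an automorphism of the universe produces indiscernibles. Our symmetries act on generic filters instead. A chain condition ensures that each single formula is preserved by some nontrivial symmetry, and this is all that the argument against global choice needs. It leaves us free to add, for each pair of sets, a definable property that tells them apart.

We show in this way that every countable model of ZFC extends to a model of ZFC + LM with no parametrically definable global choice function (Theorem \ref{thm:main}). No large cardinals are needed. As a result, there are Leibnizian models of ZFC + $V\neq\HOD$, which answers the question of \cite[Question 2.6]{FGH} about Ehrenfeucht's lemma for models of ZFC (Corollary \ref{cor:leibniz}). Given an inaccessible cardinal, the corresponding separation holds in Kelley--Morse class theory (Theorem \ref{thm:KM}). The proof also draws on the almost disjoint coding of Jensen and Solovay \cite{JS}, iterated in the manner of Harrington \cite{Harrington}, and on McAloon's coding into the continuum function \cite{McAloon}. Definable cosets with no definable elements were constructed earlier, by a different method, by Kanovei and Lyubetsky \cite{KL}.

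\section{Preliminaries on Definability and Forcing}
\subsection{Axioms of definable choice}
$\OD_a$ is the class of sets definable from ordinals and the set $a$, and $\OD=\OD_\emptyset$. Each $\OD_a$ has a well-ordering definable from $a$. We compare the following two first-order sentences.
\begin{itemize}
\item[] (LM) Whenever $x\neq y$, there is a $Y\in\OD$ with $x\in Y$ and $y\notin Y$.
\item[] (GC) There is a set $a$ such that every set is in $\OD_a$.
\end{itemize}
This form of LM is equivalent to Mycielski's by \cite[Theorem 3.7]{FGH}. A model of ZF satisfies GC just in case it has a parametrically definable global choice function, or equivalently a parametrically definable global well-ordering.

\begin{prop}[Enayat \cite{EnayatLM}]\label{prop:injection}
Under LM, there is an injection of the universe into the class of sets of ordinals that is definable without parameters.
\end{prop}
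\begin{proof}
Let $Y^\alpha_\beta$ be the $\beta$-th ordinal definable subset of $V_{\alpha+1}$. Send each set $x$ of rank $\alpha$ to $\{\alpha\}\cup\{\alpha+1+\beta : x\in Y^\alpha_\beta\}$.
\end{proof}

\subsection{Basic facts about forcing}
A poset is \textit{${<}\kappa$-closed} if every decreasing sequence of length less than $\kappa$ has a lower bound. If $g\in M$ is an automorphism of a poset and $G$ is $M$-generic, then $gG=\{gp:p\in G\}$ is $M$-generic and $M[gG]=M[G]$. We use the following standard facts (see \cite[Chapters 9 and 15]{Jech}, and \cite{Reitz} for the last).
\begin{itemize}
\item[(F1)] Suppose $\kappa^{<\kappa}=\kappa$. Among any $\kappa^+$ functions of size less than $\kappa$ with values in a fixed set of size $\kappa$, two agree on their common domain.
\item[(F2)] Suppose $\kappa$ is regular and $|\PP|<\kappa$. If $b\in 2^\kappa$ lies in a $\PP$-extension and all its proper initial segments lie in the ground model, then so does $b$.
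\item[(F3)] (Easton's lemma) Suppose $\kappa$ is regular and uncountable, $|\PP|<\kappa$, and $\PP'$ is ${<}\kappa$-closed. Every sequence of ordinals of length less than $\kappa$ in a $\PP\times\PP'$-extension lies in the $\PP$-extension.
\item[(F4)] A class product with set supports that factors as in (F3) for arbitrarily large $\kappa$ preserves ZFC, also in the language with predicates for the ground model classes and the generic filter. The conclusion of (F3) holds for each of these factorizations.
\end{itemize}

\section{Discernibility at a Single Cardinal}\label{section:row}
In this section we build one row. Let $M$ be a model of ZFC + GCH, and let $\kappa\geq\omega$ be regular in $M$. The forcing is defined in $M$.

Let $\Gamma$ be the group $(2^\kappa)^M$ under pointwise addition modulo $2$, with identity $\zero$. For $t\in 2^{<\kappa}$ and $g\in 2^\kappa$, we write $t+g$ for $t+(g\res\operatorname{dom}(t))$. Let $X=\Gamma\times 2$, and let $\Gamma$ act on $X$ by $g(h,e)=(h+g,e)$. We shall add a Cohen set $\theta\in 2^\kappa$, followed by codes for colorings of the coset $\theta+\Gamma$. The codes will not change when $\theta$ is replaced by another member of the coset.

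Let $\mathbb A$ consist of the pairs $(a,f)$ such that $a\subseteq 2^{<\kappa}\times 2\times 2$, $f$ is a partial function from $X$ to $2$, and $|a|,|f|<\kappa$. Put $(a',f')\leq(a,f)$ if $a\subseteq a'$, $f\subseteq f'$, and
\begin{equation}\label{eq:promise}
\text{whenever } f(h,e)=v \text{ and } \beta<\kappa,\quad (h\res\beta,e,v)\notin a'-a.
\end{equation}
$\Gamma$ acts on $\mathbb A$ by automorphisms: $g$ replaces each $(t,e,v)\in a$ by $(t+g,e,v)$, and replaces $f$ by $\sigma\mapsto f(g\sigma)$.

Let $\mathbb S$ be the product of $2^{<\kappa}$ with the ${<}\kappa$-support product of $\kappa^{++}$ copies of $\mathbb A$. An element of $\mathbb S$ is written $p=(s^p,\langle (a^p_\xi,f^p_\xi):\xi<\kappa^{++}\rangle)$. We call $s^p$ its \textit{stem}. Its \textit{support} is the set of $\xi$ with $(a^p_\xi,f^p_\xi)\neq(\emptyset,\emptyset)$, and $p\res\xi$ keeps the stem and the coordinates below $\xi$. $\Gamma$ acts on $\mathbb S$ coordinatewise, sending a stem $s$ to $s+g$. Since $|\mathbb S|=\kappa^{++}$, we can fix a list $\langle N_\xi:\xi<\kappa^{++}\rangle$ in which every subset of $(X\times X)\times\mathbb S$ of size at most $\kappa^+$ appears unboundedly often. We regard these sets as names for relations on $X$.

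We define $\QQ^\eta\subseteq\mathbb S$ for $\eta\leq\kappa^{++}$, and $\QQ^\eta$-names $\dot E_\eta$ for $\eta<\kappa^{++}$, by recursion.
\begin{itemize}
\item[] $p\in\QQ^\eta$ if the support of $p$ is contained in $\eta$ and, for every $\xi<\eta$, $p\res\xi$ belongs to $\QQ^\xi$ and forces $\neg(\sigma\mathrel{\dot E_\xi}\tau)$ for all $\sigma,\tau\in\operatorname{dom}(f^p_\xi)$ with $f^p_\xi(\sigma)\neq f^p_\xi(\tau)$.
\item[] A $\QQ^\eta$-name $\dot E$ is \textit{invariant} if it is forced to be an equivalence relation on $X$ and, for all $g\in\Gamma$, $p\Vdash\sigma\mathrel{\dot E}\tau$ implies $gp\Vdash g\sigma\mathrel{\dot E}g\tau$.
\item[] $\dot E_\eta$ is $N_\eta$ if this is an invariant $\QQ^\eta$-name, and is the canonical name for equality otherwise.
\end{itemize}
Since the names $\dot E_\xi$ are invariant, an induction shows that every $\QQ^\eta$ is closed under the action of $\Gamma$. If $\xi<\eta$, $p\in\QQ^\eta$, and $r\leq p\res\xi$ is in $\QQ^\xi$, then replacing $p\res\xi$ by $r$ in $p$ gives a condition below both $p$ and $r$. So $\QQ^\xi$ is a complete subposet of $\QQ^\eta$. Let $\QQ(\kappa)=\QQ^{\kappa^{++}}$, which has size $\kappa^{++}$.

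\begin{lemma}\label{lemma:cc}
Each $\QQ^\eta$ is ${<}\kappa$-closed and has the $\kappa^+$-chain condition.
\end{lemma}
\begin{proof}
Let $p$ be the coordinatewise union of a decreasing sequence of length less than $\kappa$. By induction on $\xi$, $p\res\xi$ is a condition below the restrictions of all terms of the sequence. The requirement on $f^p_\xi$ is met because any two points of its domain already occur in a single term. This proves closure.

Fix a well-ordering of $X$, and let $\dot m_\xi(\sigma)$ name the least member of the $\dot E_\xi$-class of $\sigma$. Call $p$ \textit{tidy} if $p\res\xi$ decides $\dot m_\xi(\sigma)$ whenever $\sigma\in\operatorname{dom}(f^p_\xi)$. The tidy conditions are dense. If $\kappa>\omega$, use closure to make the fewer than $\kappa$ decisions required by $p$, repeat this $\omega$ times, and take the union. If $\kappa=\omega$, argue by induction on $\eta$. Let $\xi$ be the largest member of the support of $p$, extend $p\res\xi$ to make the decisions required by $f^p_\xi$, and then extend it to a tidy member of $\QQ^\xi$.

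To a tidy $p$ associate the function that sends a fixed marker to $s^p$, sends each $\xi$ in the support to $a^p_\xi$, and sends $(\xi,\mu)$ to $f^p_\xi(\sigma)$ whenever $\sigma\in\operatorname{dom}(f^p_\xi)$ and $p\res\xi\Vdash\dot m_\xi(\sigma)=\mu$. This is well defined, since points that are forced to be equivalent have the same color. By (F1), among any $\kappa^+$ tidy conditions there are two, $p$ and $p'$, whose functions agree on their common domain.

Let $q$ be the coordinatewise union of $p$ and $p'$. We check by induction that $q\res\xi$ is a condition below $p\res\xi$ and $p'\res\xi$. Suppose that this holds at $\xi$ and that $f^p_\xi(\sigma)\neq f^{p'}_\xi(\tau)$. Then the values decided for $\dot m_\xi(\sigma)$ and $\dot m_\xi(\tau)$ are different, so $q\res\xi$ forces $\neg(\sigma\mathrel{\dot E_\xi}\tau)$. In particular $\sigma\neq\tau$, and so $f^q_\xi$ is a function meeting the requirement. Finally, (\ref{eq:promise}) holds because $a^p_\xi=a^{p'}_\xi$ on the common support. Hence $p$ and $p'$ are compatible.
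\end{proof}

By the chain condition, every invariant $\QQ(\kappa)$-name $\dot E$ is equivalent to a nice name of size at most $\kappa^+$. The latter is an invariant $\QQ^\xi$-name for all large $\xi$, since $\QQ^\xi$ is a complete subposet closed under $\Gamma$. So $\dot E$ is forced to equal $\dot E_\xi$ for unboundedly many $\xi$.

Now let $H\subseteq\QQ(\kappa)$ be $M$-generic, let $H^\xi=H\cap\QQ^\xi$, and define
$$\theta=\bigcup_{p\in H}s^p,\qquad F_\xi=\bigcup_{p\in H}f^p_\xi,\qquad z_\xi=\Bigl\{(t+\theta,e,v):(t,e,v)\in\bigcup_{p\in H}a^p_\xi\Bigr\}.$$
Passing from $H$ to $gH$ replaces $\theta$ by $\theta+g$ and \textit{leaves every $z_\xi$ unchanged}. Say that $b\in2^\kappa$ \textit{avoids} $(\xi,e,v)$ if $\{\beta:(b\res\beta,e,v)\in z_\xi\}$ is bounded in $\kappa$. This notion refers only to $b$ and $z_\xi$.

\begin{lemma}\label{lemma:read}
The following hold in $M[H]$.
\begin{enumerate}
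\item $F_\xi$ is defined on all of $X$ and is constant on each $E_\xi$-class.
\item Let $b\in 2^\kappa\cap M[H^\xi]$. Then $b$ avoids $(\xi,e,v)$ if and only if $b+\theta\in\Gamma$ and $F_\xi(b+\theta,e)=v$.
\item $\theta+\Gamma$ is the set of $b\in 2^\kappa$ that, for every $\xi$, avoid $(\xi,0,0)$ or $(\xi,0,1)$.
\item There are $\kappa^{++}$ distinct sets among the $z_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $p$ and $\sigma$, extend $p\res\xi$ to decide $\sigma\mathrel{\dot E_\xi}\tau$ for all $\tau\in\operatorname{dom}(f^p_\xi)$. Give $\sigma$ the color of an equivalent $\tau$ if there is one, and color $0$ otherwise. This yields a condition, so $F_\xi$ is total. Points of different colors are inequivalent by the definition of a condition.

(2) Let $h=b+\theta$. The implication from right to left follows from (\ref{eq:promise}). For the converse, let $\dot h$ be a $\QQ^\xi$-name for $h$, let $p$ force that the right side fails, and let $\gamma<\kappa$. Put $D=\{h':f^p_\xi(h',e)=v\}$. Then $p$ forces $\dot h\notin D$, and hence so does $p\res\xi$. Since $|D|<\kappa$, some $r\leq p\res\xi$ in $\QQ^\xi$ decides an initial segment $t$ of $\dot h$ that is longer than $\gamma$ and is not an initial segment of any member of $D$. Replace $p\res\xi$ by $r$ and add $(t,e,v)$ to $a^p_\xi$. The result extends $p$. By density, $b$ does not avoid $(\xi,e,v)$.

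(3) This follows from (1) and (2), since $\theta\in M[H^0]$ and every $b\in2^\kappa$ lies in some $M[H^\xi]$ by the chain condition.

(4) For unboundedly many $\xi$, $\dot E_\xi$ is forced to be equality. The corresponding $F_\xi$ are pairwise distinct by density, and by (2) so are the corresponding $z_\xi$.
\end{proof}

Say that $b$ is \textit{marked at} $\xi$ if it avoids both $(\xi,0,0)$ and $(\xi,1,1)$. It is \textit{marked on} a set $u$ if it is marked at every $\xi\in u$.

\begin{lemma}\label{lemma:mark}
Let $\dot E$ be an invariant $\QQ(\kappa)$-name and $E=\dot E^H$. There is a $\xi$ such that $\theta$ is marked at $\xi$ and, for every $h\in\Gamma$ with $\theta+h$ marked at $\xi$,
$$(h,0)\mathrel E(\zero,1)\ \text{ implies }\ (\zero,0)\mathrel E(\zero,1).$$
\end{lemma}
\begin{proof}
Suppose first that $(\zero,0)$ and $(\zero,1)$ are inequivalent. Given any $p$ forcing this, choose $\xi$ above its support such that $\dot E_\xi$ is forced to equal $\dot E$. We may extend $p$ by setting $f_\xi(\zero,0)=0$ and $f_\xi(\zero,1)=1$. By density, there is a $\xi$ with $E_\xi=E$ and $F_\xi(\zero,e)=e$ for both $e$. By Lemma \ref{lemma:read}, $\theta$ is marked at $\xi$. If $\theta+h$ is marked at $\xi$ too, then $F_\xi(h,0)=0\neq F_\xi(\zero,1)$, so $(h,0)$ and $(\zero,1)$ are inequivalent.

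If instead $(\zero,0)\mathrel E(\zero,1)$, then any $\xi$ at which $\theta$ is marked will do. One exists by the first case applied to equality.
\end{proof}

\section{The Leibniz--Mycielski Axiom in Set Theory}
A single row cannot refute GC, because $\theta$ can be taken as a parameter. We therefore use a proper class of rows. Two things need care. Sets that depend on infinitely many rows must still be separated, and the separating sets must become definable without any $\theta$ becoming so.

\begin{theorem}\label{thm:main}
Every countable model of ZFC has an extension $W$ with the same ordinals such that $W\models$ ZFC + LM + $\neg$GC. Moreover, some real of $W$ is not ordinal definable in $W$.
\end{theorem}

\begin{proof}
After the usual class forcings for GCH and for a generic global well-ordering, we may assume that the ground model $M$ satisfies GCH and is $L[A]$ for a class $A$ of ordinals, with ZFC holding in the language with $A$. In $M$, let
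$$\kappa_0=\omega,\qquad \kappa_i=\aleph_{\omega\cdot(i+1)+1}\quad(i>0).$$
Let $\PP$ be the product of the posets $\QQ(\kappa_i)$ over all ordinals $i$, with arbitrary set supports, and let $\PP_{<\lambda}$ be the full product over $i<\lambda$. We refer to the indices $i$ as \textit{rows}. By GCH, $|\PP_{<i}|\leq\aleph_{\omega\cdot i+3}$, while the product of the rows from $i$ on is ${<}\kappa_i$-closed. So (F4) applies.

Let $G$ be $M$-generic for $\PP$. We write $G_i$, $\Gamma_i$, $X_i$, $\theta_i$ and $z_{i,\xi}$ for the objects of Section \ref{section:row} in row $i$, and $G_{<\lambda}$ for the restriction of $G$ to $\PP_{<\lambda}$. Let $\Gamma_{<\lambda}$ be the direct sum of the groups $\Gamma_i$ for $i<\lambda$. It acts on $\PP_{<\lambda}$ row by row. Note that a condition may use all rows below $\lambda$, but a symmetry moves only finitely many.

\begin{lemma}\label{lemma:separate}
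Let $\dot x$ and $\dot y$ be $\PP_{<\lambda}$-names. There is a sequence $\langle u_i:i<\lambda\rangle\in M$ such that each $\theta_i$ is marked on $u_i$ and the following holds. If $g\in\Gamma_{<\lambda}$, each $\theta_i+g_i$ is marked on $u_i$, and $\dot x^{gG}=\dot y^{G}$, then $\dot x^G=\dot y^G$.
\end{lemma}
\begin{proof}
Here $G$ stands for $G_{<\lambda}$. We first show how to remove the top row of $g$.

\begin{claim}\label{claim:top}
Let $p\in\PP_{<\lambda}$ and $i<\lambda$. There are $q\leq p$, agreeing with $p$ in the rows below $i$, and $u\in M$ such that $q$ forces the following: $\theta_i$ is marked on $u$, and for all $g\in\Gamma_{<i}$ and $h\in\Gamma_i$ with $\theta_i+h$ marked on $u$,
$$\dot x^{(g+h)G}=\dot y^G\ \text{ implies }\ \dot x^{gG}=\dot y^G.$$
\end{claim}
\begin{claimproof}
For $g\in\Gamma_{<i}$, consider the function $\varphi^G_g$ on $X_i$ given by
$$\varphi^G_g(h,0)=\dot x^{(g+h)G},\qquad \varphi^G_g(h,1)=\dot y^{hG}.$$
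Let $\dot R_g$ name the equivalence relation $\varphi^G_g(\sigma)=\varphi^G_g(\tau)$. For $k\in\Gamma_i$ we have $\varphi^{kG}_g(\sigma)=\varphi^G_g(k\sigma)$. Hence, for every condition $p'$,
\begin{equation}\label{eq:invariant}
p'\Vdash\sigma\mathrel{\dot R_g}\tau\quad\text{if and only if}\quad kp'\Vdash k\sigma\mathrel{\dot R_g}k\tau.
\end{equation}

We begin by eliminating the rows above $i$. Their product is ${<}\kappa_{i+1}$-closed. There are only $\kappa_i^{++}$ tuples $(g,\sigma,\tau,d,d')$ with $(d,d')\in\PP_{<i}\times\QQ(\kappa_i)$. Treating them one at a time, we obtain a condition $r$ in the rows above $i$, extending that part of $p$, with the following property. For all $g,\sigma,\tau$, the pairs $(d,d')$ such that $(d,d',r)$ decides $\sigma\mathrel{\dot R_g}\tau$ are dense in $\PP_{<i}\times\QQ(\kappa_i)$.

Next we eliminate the rows below $i$. Let $B\in M$ be the Boolean completion of $\PP_{<i}$. Since $\QQ(\kappa_i)$ adds no subsets of $\PP_{<i}$, for any generic $G_i$ we can define in $M[G_i]$
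$$\|\sigma,\tau\|_g=\bigvee\{d\in\PP_{<i}:\exists d'\in G_i\ (d,d',r)\Vdash\sigma\mathrel{\dot R_g}\tau\}\in B.$$
Consider any generic $G$ that contains $r$ and has $G_i$ in row $i$. By the choice of $r$, $\sigma\mathrel{R_g}\tau$ holds exactly when $\|\sigma,\tau\|_g$ lies in the ultrafilter generated by $G_{<i}$. It follows that $\|\cdot,\cdot\|_g$ is a $B$-valued equivalence relation. So for each ultrafilter $w\in M$ on $B$,
$$E_{g,w}=\{(\sigma,\tau):\|\sigma,\tau\|_g\in w\}$$
is an equivalence relation on $X_i$ in $M[G_i]$. Its natural $\QQ(\kappa_i)$-name is invariant by (\ref{eq:invariant}), because $\Gamma_i$ fixes $d$ and $r$.

There are fewer than $\kappa_i$ pairs $(g,w)$: one if $i=0$, and at most $\aleph_{\omega\cdot i+5}$ otherwise. By closure, some $q_i\leq p(i)$ decides, for each pair, an ordinal $\xi_{g,w}$ satisfying Lemma \ref{lemma:mark} for $E_{g,w}$. Let $u$ be the set of these ordinals. Let $q$ agree with $p$ below $i$, with $q_i$ at $i$, and with $r$ above $i$.

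Suppose that $q\in G$. Then $\theta_i$ is marked on $u$. If $\theta_i+h$ is also marked on $u$, then every ultrafilter $w\in M$ containing $\|(h,0),(\zero,1)\|_g$ contains $\|(\zero,0),(\zero,1)\|_g$. Both values belong to $B$, so the first is below the second. Therefore $(h,0)\mathrel{R_g}(\zero,1)$ implies $(\zero,0)\mathrel{R_g}(\zero,1)$, which is the required implication.
\end{claimproof}

Working in $M$ and starting from any condition $p^0$, build a decreasing sequence $\langle p^i:i\leq\lambda\rangle$. Obtain $p^{i+1}$ and $u_i$ by applying Claim \ref{claim:top} to $p^i$ and $i$. At a limit step $i$, a lower bound exists in every row $j$. Indeed, if $j<i$ then row $j$ is constant from step $j+1$ on, and if $j\geq i$ then the sequence has length $i<\kappa_j$. By density, we may assume that $p^\lambda\in G$.

Now let $g$ be as in the lemma. We use induction on the number of rows that $g$ moves. If it moves none, there is nothing to prove. Otherwise write $g=g'+h$, where $h\in\Gamma_i$ is its last nonzero coordinate and $g'\in\Gamma_{<i}$. The claim gives $\dot x^{g'G}=\dot y^G$. Each $\theta_j+g'_j$ is either $\theta_j+g_j$ or $\theta_j$, so it is marked on $u_j$, and the induction hypothesis applies to $g'$.
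\end{proof}

The next step is to pass to an inner model $W$ of $M[G]$. It will keep only the rows in a class $C$, and the pattern of rows kept will record the information that we want to be definable. A \textit{question} is a member of $M$ of one of two kinds, which we tag to keep them apart.
\begin{itemize}
\item[(a)] A triple $(i,\xi,t)$. It asks whether $i\in C$ and $t\in z_{i,\xi}$.
\item[(b)] A sequence $\langle s_i:i<\lambda\rangle$ with $s_i\in 2^{<\kappa_i}$. It asks whether $s_i\subseteq\theta_i$ for all but finitely many $i\in C\cap\lambda$.
\end{itemize}
Using the well-ordering of $L[A]$, fix an enumeration $\gamma\mapsto Q_\gamma$ of all questions, with repetitions allowed, that is definable in $(M,\in,A)$ without parameters and in which $Q_\gamma$ mentions only rows below $\gamma$. Define $C$ by recursion:
\begin{itemize}
\item[] $0$ and all limit ordinals belong to $C$;
\item[] $2\gamma+1\in C$ if and only if $\gamma\in A$;
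\item[] $2\gamma+2\in C$ if and only if the answer to $Q_\gamma$ is yes.
\end{itemize}
The recursion up to $\lambda$ consults $G_i$ only for $i\in C\cap\lambda$. Moreover, replacing $G$ by $gG$ for $g\in\Gamma_{<\lambda}$ changes no $z_{i,\xi}$ and only finitely many $\theta_i$. By induction it changes no answer, and so it does not change $C$.

For a sequence $b=\langle b_i:i\in C\cap\lambda\rangle$ with $b_i\in2^{\kappa_i}$, define the following subset of $M$:
$$c_\lambda(b)=\{(0,i,\beta,b_i(\beta)):i\in C\cap\lambda,\ \beta<\kappa_i\}\cup\{(1,i,\xi,t):i\in C\cap\lambda,\ t\in z_{i,\xi}\}.$$
Let $\vec\theta_\lambda=\langle\theta_i:i\in C\cap\lambda\rangle$, and put
$$W_\lambda=L[A,c_\lambda(\vec\theta_\lambda)],\qquad W=\bigcup_{\lambda}W_\lambda=L\Bigl[A,\ \bigcup_\lambda c_\lambda(\vec\theta_\lambda)\Bigr].$$
Then $W$ is a model of ZFC with $M\subseteq W\subseteq M[G]$, and $W_\lambda\subseteq M[G_{<\lambda}]$. Since every $g\in\Gamma_{<\lambda}$ belongs to $M$, the filters $G$ and $gG$ give rise to the same $W_\lambda$. Let $\OO_\lambda$ be the set of sequences $\langle\theta_i+g_i:i\in C\cap\lambda\rangle$ with $g\in\Gamma_{<\lambda}$.

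\begin{lemma}\label{lemma:definable}
In $W$, the classes $C$, $A$ and $M$ are definable without parameters, and every member of $M$ is ordinal definable. The maps $(i,\xi)\mapsto z_{i,\xi}$, for $i\in C$, and $\lambda\mapsto\OO_\lambda$ are also definable without parameters.
\end{lemma}
\begin{proof}
Every cardinal $\mu$ of $M$ with $|\PP_{<i}|<\mu\leq\kappa_i^{++}$ remains a cardinal in $M[G]$. It survives $G_i$ by Lemma \ref{lemma:cc}, then $G_{<i}$ because $\PP_{<i}$ is small, and then the higher rows by Easton's lemma. It follows that $M$, $W$ and $M[G]$ have the same limit cardinals, and that they agree about $\kappa_i$, $\kappa_i^+$ and $\kappa_i^{++}$ for every $i$.

If $i\in C$, then $2^{\kappa_i}\geq\kappa_i^{++}$ in $W$ by Lemma \ref{lemma:read}(4). If $i\notin C$, then the recursion never consults $G_i$, so each $W_\lambda$ is contained in the extension of $M$ by the other rows. By Easton's lemma, every subset of $\kappa_i$ in $W$ then lies in $M[G_{<i}]$, which has only $\kappa_i^+$ such subsets. Thus
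$$C=\{i:W\models 2^{\kappa_i}>\kappa_i^+\}.$$
From $C$ we define $A$, hence $M=L[A]$ with its well-ordering, hence the enumeration $Q_\gamma$, and hence the answer to every question. The questions of kind (a) define the sets $z_{i,\xi}$ for $i\in C$.

Let $i\in C$. Any $b\in 2^{\kappa_i}\cap W$ whose proper initial segments lie in $M$ belongs to $M[G_i]$, by Easton's lemma and (F2). So by Lemma \ref{lemma:read}(3), $\theta_i+\Gamma_i$ consists of exactly those such $b$ that avoid $(\xi,0,0)$ or $(\xi,0,1)$ for every $\xi$. This defines the coset in $W$, uniformly in $i$.

We claim that a sequence $b\in W$ with domain $C\cap\lambda$ belongs to $\OO_\lambda$ if and only if
\begin{itemize}
\item[(i)] $b_i\in\theta_i+\Gamma_i$ for all $i\in C\cap\lambda$, and
\item[(ii)] for every question $\langle s_i:i<\lambda\rangle$ whose answer is yes, $s_i\subseteq b_i$ for all but finitely many $i\in C\cap\lambda$.
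\end{itemize}
Members of $\OO_\lambda$ clearly satisfy both. Suppose that $b$ satisfies (i) but is not in $\OO_\lambda$. Then there is a countably infinite set $T$ of pairs $(i,\beta)$, with distinct first coordinates $i>0$, such that $b_i(\beta)\neq\theta_i(\beta)$. By Easton's lemma $T\in M[G_0]$, and by the countable chain condition $T$ is covered by a countable set of $M$. As $\kappa_i$ is regular and uncountable for $i>0$, there is a sequence $\langle\gamma_i:i<\lambda\rangle\in M$ with $\gamma_i<\kappa_i$ such that $\beta<\gamma_i$ for all $(i,\beta)\in T$. By density, some condition in $G$ has a stem $s_i$ of length at least $\gamma_i$ in every row $i<\lambda$. The answer to $\langle s_i:i<\lambda\rangle$ is yes, but $s_i\not\subseteq b_i$ for infinitely many $i$. So (ii) fails.
\end{proof}

\begin{lemma}\label{lemma:LM}
$W\models$ LM.
\end{lemma}
\begin{proof}
Let $x\neq y$ belong to $W_\lambda$. There are ordinals $\beta$ and $\gamma$ such that $x=\Phi(\vec\theta_\lambda)$, where $\Phi(b)$ denotes the $\beta$-th element of $L[A\cap\gamma,c_\lambda(b)]$ in its canonical well-ordering. Let $\dot x$ be a $\PP_{<\lambda}$-name for the set computed in this way from the generic filter. Since symmetries change neither $C$ nor the sets $z_{i,\xi}$,
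$$\dot x^{gG}=\Phi(\langle\theta_i+g_i:i\in C\cap\lambda\rangle)\quad\text{for all }g\in\Gamma_{<\lambda}.$$
Let $\dot y$ be any $\PP_{<\lambda}$-name for $y$. Take $\langle u_i:i<\lambda\rangle\in M$ from Lemma \ref{lemma:separate}, and define
$$Y=\{\Phi(b):b\in\OO_\lambda\text{ and }b_i\text{ is marked on }u_i\text{ for all }i\in C\cap\lambda\}.$$
By Lemma \ref{lemma:definable}, $Y$ is ordinal definable in $W$, and it contains $x$. Suppose that $y\in Y$. Then $y=\dot x^{gG}$ for some $g\in\Gamma_{<\lambda}$ that moves only rows in $C$ and for which every $\theta_i+g_i$ is marked on $u_i$. Lemma \ref{lemma:separate} gives $x=y$, a contradiction.
\end{proof}

It remains to refute GC. Here we move a row that the parameter does not touch.

\begin{lemma}\label{lemma:notOD}
If $i\in C$ and $a\in W\cap M[G_{<i}]$, then $W\models\theta_i\notin\OD_a$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then for some $\alpha$, $\theta_i$ is the unique solution in $V_\alpha^W$ of a formula $\psi(v,a,\gamma)$, where $\gamma$ is an ordinal. Choose $\lambda>i$ with $V_\alpha^W\in W_\lambda$, and a $\PP_{<i}$-name $\dot a$ for $a$. Some $p\in G_{<\lambda}$ forces that $\dot\theta_i$ is the unique solution of $\psi(v,\dot a,\gamma)$ in the $V_\alpha$ of $W_\lambda$.

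Let $p'\leq p$. Since $|\Gamma_i|=\kappa_i^+$, Lemma \ref{lemma:cc} gives distinct $k,k'\in\Gamma_i$ such that $kp'$ and $k'p'$ are compatible. Then $p'$ and $hp'$ are compatible for $h=k+k'\neq\zero$, and a common extension lies below both $p$ and $hp$. By density, there is a nonzero $h\in\Gamma_i$ with $hp\in G_{<\lambda}$, that is, with $p\in hG_{<\lambda}$.

The filter $hG_{<\lambda}$ gives the same $W_\lambda$ and the same $a$, but it interprets $\dot\theta_i$ as $\theta_i+h$. So $\theta_i+h$ is also the unique solution of $\psi(v,a,\gamma)$ in $V_\alpha^W$, which is impossible.
\end{proof}

Every $a\in W$ lies in $M[G_{<i}]$ for some limit ordinal $i$, and $i\in C$. So GC fails in $W$. Taking $i=0$ and $a=\emptyset$ shows that the real $\theta_0$ is not ordinal definable. This completes the proof.
\end{proof}

By Proposition \ref{prop:injection} and the lexicographic order, $W$ has a parameter-free definable linear order of its universe, so it also exhibits the situation of Hamkins' question \cite{Hamkins}. The full strength of LM gives more. \textit{Ehrenfeucht's lemma} holds in a model if, whenever $b\neq a$ is definable from $a$, the types of $a$ and $b$ differ. It holds in every model of $V=\HOD$, and \cite[Question 2.6]{FGH} asks about the converse.

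\begin{corollary}\label{cor:leibniz}
If ZF is consistent, then ZFC + $\neg$GC has a Leibnizian model. In particular, Ehrenfeucht's lemma holds in some model of ZFC + $V\neq\HOD$.
\end{corollary}
\begin{proof}
Paris \cite{Paris} proved that every consistent completion of ZF has a model in which every ordinal is definable without parameters. Take such a model of the theory of $W$. Its ordinal definable sets are definable without parameters, so by LM any two of its elements have different types.
\end{proof}

These results separate two things that one might mean by saying that set theory individuates its objects. One is that any two sets differ in some definable respect. The other is that each set is singled out by a definition. Solovay's model left it possible that the gap between them is only a symptom of the failure of choice. In $W$, however, every set can be well-ordered and any two members of the definable set $\theta_0+\Gamma_0$ can be told apart, although no one formula tells $\theta_0$ apart from all the others. Naming a set does not close the gap, since the same situation recurs in a higher row.

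\section{Selection in Class Theory}
In a theory of classes, LM has the following counterpart, which is a global form of the Kinna--Wagner principle.
\begin{itemize}
\item[] (GKW) There is a class injection of the universe into the class of sets of ordinals.
\end{itemize}
With its parametrically definable classes, $W$ is a model of G\"odel--Bernays class theory in which choice for sets and GKW hold but the universe has no well-ordering. One might hope that impredicative comprehension turns the injection into a well-ordering. It does not. Let KMc be Kelley--Morse class theory with the Axiom of Choice for sets in place of global choice.

\begin{theorem}\label{thm:KM}
If ZFC is consistent with an inaccessible cardinal, then KMc + GKW has a model in which no class well-orders the universe.
\end{theorem}
\begin{proof}
Carry out the construction of Theorem \ref{thm:main} over a countable model $M$ of $V=L$ with an inaccessible cardinal $\delta$. By Easton's lemma, every sequence of ordinals of length less than $\delta$ in $M[G]$ lies in $M[G_{<i}]$ for some $i<\delta$, and $|\PP_{<i}|<\delta$. So $\delta$ is inaccessible in $M[G]$, and hence in $W$.

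Work in $W$. Let $\mathcal X$ be the collection of subsets of $V_\delta$ that belong to $\OD_a$ for some $a\in V_\delta$. Since $\mathcal X$ is ordinal definable, every subset of $V_\delta$ definable over $(V_\delta,\mathcal X)$ from set and class parameters is again in $\mathcal X$. So full comprehension holds. The remaining axioms of KMc hold because $\delta$ is inaccessible. The injection of Proposition \ref{prop:injection} maps $V_\delta$ into itself, and its restriction to $V_\delta$ belongs to $\mathcal X$. So GKW holds.

If $\mathcal X$ contained a well-ordering of $V_\delta$, then $V_\delta\subseteq\OD_a$ for some $a\in V_\delta$. But $a$ is coded by a bounded subset of $\delta$, so $a\in M[G_{<i}]$ for some limit ordinal $i<\delta$. Then $\theta_i\in V_\delta$, and $\theta_i\notin\OD_a$ by Lemma \ref{lemma:notOD}.
\end{proof}

\end{document}
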